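# A short proof of the first moment formula for symmetric square L-functions in the weight aspect

Claude

*Autonomous unpublished manuscript*

**Abstract.** S. Liu and, independently, Balkanova and Frolenkov evaluated the harmonic first moment of $L(\frac12,\mathrm{sym}^2f)$ over level one Hecke eigenforms of weight $k$, with three main terms and an error smaller than any power of $k$. We give a short proof by integrating the Bergman kernel against the Eisenstein series directly at $s=\frac12$, where that series is integrable. The three main terms come from the cusp and the two elliptic points of the modular surface. The rest is exponentially small because a hyperbolic matrix in $SL_2(\mathbb Z)$ has trace at least $3$ in absolute value.

## 1. Introduction

Let $\mathcal H_k$ be the basis of normalized Hecke eigenforms $f(z)=\sum_{n\ge1}\lambda_f(n)n^{(k-1)/2}e(nz)$ of the space of cusp forms of even weight $k$ for $SL_2(\mathbb Z)$. Here $e(z)=e^{2\pi iz}$. Put
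$$
L(s,\mathrm{sym}^2f)=\zeta(2s)\sum_{n\ge1}\frac{\lambda_f(n^2)}{n^s},\qquad w_f=\frac{\Gamma(k-1)}{(4\pi)^{k-1}(f,f)},
$$
where $(f,f)$ is the Petersson inner product. Write $\gamma$ for Euler's constant, $\psi=\Gamma'/\Gamma$, $\chi_D=(\frac D\cdot)$, and $F$ for the Gauss hypergeometric series.

**Theorem.** *Let $k\ge4$ be even and $\alpha=\frac k2-\frac14$. Then, with an absolute implied constant,*
$$
\sum_{f\in\mathcal H_k}w_fL(\tfrac12,\mathrm{sym}^2f)=M_1+M_{-4}+M_{-3}+O\big(k^{1/2}(2/3)^k\big),
$$
*where*
$$
\begin{aligned}
M_1&=\psi(k-\tfrac12)+2\gamma+\tfrac12\psi(\tfrac34)-\log(2\pi^{3/2}),\\
M_{-4}&=i^{-k}\sqrt{\frac\pi2}\,L(\tfrac12,\chi_{-4})\frac{\Gamma(\alpha)}{\Gamma(\alpha+\frac12)},\\
M_{-3}&=i^{-k}\sqrt{2\pi}\,L(\tfrac12,\chi_{-3})\Big(\frac2{\sqrt3}\Big)^{k-\frac12}F(\alpha,\alpha;\tfrac12;-\tfrac13)\frac{\Gamma(\alpha)}{\Gamma(\alpha+\frac12)}.
\end{aligned}
$$

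This contains the main theorem of Liu [Li], which has the same main terms and the error $O_B(k^{-B})$ for every $B>0$.

### Previous results

The asymptotic formula with the single main term $M_1$ was proved with error $O(k^{-0.008})$ by Lau [La], $O(k^{-1/20})$ by Khan [Kh], and $O(k^{-1/2})$ by Fomenko [Fo] and Sun [Su]. Three routes to the finer formula are known.

* Liu [Li] combines an approximate functional equation with Petersson's trace formula. He then uses Mellin–Barnes integrals, the functional equation of the periodic zeta function, two counts of solutions of quadratic congruences, and a discontinuous Bessel integral in three ranges.
* Balkanova and Frolenkov [BF] obtain the error $O(k^{-1/2}e^{-ck})$ for some $c>0$. From Petersson's formula and the Lerch zeta function they derive an exact formula for $\operatorname{Re}s>\frac32$. It is an infinite sum of hypergeometric functions times the $L$-series of all discriminants $t^2-4$. They continue this sum to $s=\frac12$ and estimate both factors. The recent work [DW] on these averages uses the same $L$-series and special functions.
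* Zagier [Za] had found a similar exact formula by integrating the Bergman kernel against the Eisenstein series $E(z,s)$. He evaluates the contribution of every trace $t$ for $\operatorname{Re}s>1$, and one again has to continue and estimate the resulting infinite sum. This formula was applied at $s=\frac12$ in [KS] and [Fo].

### What is new

Our contribution is the proof; exponential decay of the error is due to [BF]. We start from the same integral as Zagier, but neither use nor reprove his formula. We set $s=\frac12$ at the outset. Since $E(z,\frac12)$ is integrable, a pointwise bound removes all hyperbolic elements of the modular group at once, and none of them has to be evaluated. What remains comes down to two gamma integrals.

As a result, the proof needs no Kloosterman sums, $J$-Bessel functions, approximate functional equation, contour shifts, $L$-series of positive discriminants, or hypergeometric transformations and estimates. It does not need Shimura's theorem that $L(s,\mathrm{sym}^2f)$ is entire.

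The individual devices are classical. Sorting a kernel by conjugacy classes and averaging eigenfunctions over circles go back to Selberg (see [Iw2]). Sugiyama and Tsuzuki [ST] evaluate all the classes adelically with a Maass cusp form in place of $E$, and also find values at CM points. Pointwise estimates of the Bergman kernel are used for mass equidistribution in [CL].

## 2. Classical facts

Let $G=PSL_2(\mathbb Z)$, and let $G_\infty$ be generated by $T:z\mapsto z+1$. Let $\mathcal F$ be the standard fundamental domain in the upper half-plane $\mathbb H$. Write
$$
z=x+iy,\qquad d\mu=y^{-2}dx\,dy,\qquad \Delta=y^2(\partial_x^2+\partial_y^2),\qquad \rho=e^{2\pi i/3}.
$$

### The Eisenstein series

For the facts in this subsection see [Bu, §1.6] and [Iw2, Ch. 3]. Let $\xi(s)=\pi^{-s/2}\Gamma(\frac s2)\zeta(s)=\xi(1-s)$ and
$$
E(z,s)=\frac12\sum_{(m,n)\ne(0,0)}\frac{y^s}{|mz+n|^{2s}}\qquad(\operatorname{Re}s>1).
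$$
This function is $G$-invariant and has $\Delta$-eigenvalue $s(s-1)$. The constant Fourier term of $\pi^{-s}\Gamma(s)E(z,s)$ is $\xi(2s)y^s+\xi(2-2s)y^{1-s}$. The rest of its Fourier expansion is entire in $s$ and decays exponentially as $y\to\infty$.

Since $\xi(1+t)=t^{-1}+\frac12(\gamma-\log4\pi)+O(t)$, the function $E(z):=E(z,\frac12)$ is well defined, and
$$
\Delta E=-\tfrac14E,\qquad E_0(y):=\int_0^1E(x+iy)\,dx=y^{1/2}(\log y+\gamma-\log4\pi),\qquad \int_{\mathcal F}|E|\,d\mu<\infty. \tag{1}
$$

The rings $\mathbb Z[i]$ and $\mathbb Z[\rho]$ are principal, with $4$ and $6$ units. So $E(i,s)$ and $E(\rho,s)$ are multiples of their Dedekind zeta functions, and
$$
E(i)=2\zeta(\tfrac12)L(\tfrac12,\chi_{-4}),\qquad E(\rho)=3\Big(\frac{\sqrt3}2\Big)^{1/2}\zeta(\tfrac12)L(\tfrac12,\chi_{-3}). \tag{2}
$$

The Rankin–Selberg formula, which continues $L(s,\mathrm{sym}^2f)$ meromorphically, is
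$$
\int_{\mathcal F}y^k|f(z)|^2E(z,s)\,d\mu=\frac{\Gamma(s+k-1)}{(4\pi)^{s+k-1}}\zeta(s)L(s,\mathrm{sym}^2f). \tag{3}
$$
Note that $\zeta(\frac12)\ne0$, because $(1-\sqrt2)\zeta(\frac12)=\sum_{n\ge1}(-1)^{n-1}n^{-1/2}>0$.

### The Bergman kernel

For $g=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in SL_2(\mathbb R)$ put
$$
u_g(z)=\frac{(cz+d)(gz-\bar z)}{2iy}=\frac{a+d}2+i\,\frac{c|z|^2+(d-a)x-b}{2y}. \tag{4}
$$
Even powers of $u_g$ depend only on $\pm g$. The cocycle relation for $cz+d$ and the identity $gz-gw=(z-w)/((cz+d)(cw+d))$ give
$$
u_{h^{-1}gh}(z)=u_g(hz)\qquad(h\in SL_2(\mathbb R)). \tag{5}
$$
The classical formula for the Bergman kernel is
$$
K(z):=\sum_{g\in G}u_g(z)^{-k}=\frac{4\pi}{k-1}\sum_{f\in\mathcal H_k}\frac{y^k|f(z)|^2}{(f,f)}. \tag{6}
$$
We recall why it holds. Sum over each coset $G_\infty g$ by Lipschitz's formula
$$
\sum_{n\in\mathbb Z}\Big(\frac{\tau+n}{2i}\Big)^{-k}=\frac{(4\pi)^k}{\Gamma(k)}\sum_{m\ge1}m^{k-1}e(m\tau)\qquad(\tau\in\mathbb H), \tag{7}
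$$
with $\tau=gz-\bar z$. This gives $K(z)=\frac{(4\pi y)^k}{\Gamma(k)}\sum_m m^{k-1}P_m(z)\overline{e(mz)}$, where $P_m$ is the $m$-th Poincaré series. Now (6) follows because $(f,P_m)$ is $\Gamma(k-1)(4\pi m)^{1-k}$ times the $m$-th Fourier coefficient of $f$ [Iw1, Ch. 3].

## 3. Proof of the theorem

Put
$$
N(s)=(4\pi)^{1-s}\,\zeta(s)\,\frac{\Gamma(s+k-1)}{\Gamma(k)}.
$$
By (3) and (6),
$$
N(\tfrac12)\sum_{f\in\mathcal H_k}w_fL(\tfrac12,\mathrm{sym}^2f)=\int_{\mathcal F}KE\,d\mu. \tag{8}
$$
Split $K=1+K_{\rm hyp}+K_{\rm par}+K_{\rm ell}$ according as $g$ is the identity, hyperbolic, parabolic or elliptic. One estimate gives both convergence and the error term.

**Lemma.** *We have $|u_g(z)|\ge\max(1,\frac12|\operatorname{tr}g|)$. The sum $\sum_{g\in G,\ g\notin G_\infty}|u_g(z)|^{-4}$ is bounded on $\mathcal F$.*

*Proof.* By (4), $\operatorname{Re}u_g=\frac12\operatorname{tr}g$. Also $|gz-\bar z|\ge \operatorname{Im}(gz-\bar z)=y|cz+d|^{-2}+y\ge2y/|cz+d|$, so $|u_g|\ge1$.

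For $\operatorname{Im}\tau\ge\frac12$ we have $\sum_n|\tau+n|^{-4}\ll(\operatorname{Im}\tau)^{-3}$. Apply this on each coset $G_\infty g$ with $\tau=gz-\bar z$, and then with $\tau=cz$. For $z\in\mathcal F$ we get
$$
\sum_{g\notin G_\infty}|u_g(z)|^{-4}\ll y\sum_{c\ge1}\sum_{d\in\mathbb Z}|cz+d|^{-4}\ll y\sum_{c\ge1}(cy)^{-3}\ll1.\qquad\square
$$

Since $|u_g|^{-k}\le|u_g|^{-4}$ and $E$ is integrable, the terms with $g\notin G_\infty$ in (8) may be rearranged and unfolded freely.

### Step 1. The hyperbolic elements give the error term

Here $|\operatorname{tr}g|\ge3$, so $|u_g|^{-k}\le(2/3)^{k-4}|u_g|^{-4}$. By the Lemma and (1),
$$
\int_{\mathcal F}K_{\rm hyp}E\,d\mu\ll(2/3)^k .
$$

### Step 2. The identity gives zero

Apply Green's formula on $\mathcal F_Y=\mathcal F\cap\{y\le Y\}$. The boundary terms on sides paired by $G$ cancel, leaving only the top edge:
$$
-\tfrac14\int_{\mathcal F_Y}E\,d\mu=\int_{\mathcal F_Y}\Delta E\,d\mu=E_0'(Y).
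$$
By (1) this tends to $0$ as $Y\to\infty$. Hence $\int_{\mathcal F}E\,d\mu=0$.

### Step 3. The parabolic elements give $M_1$

Each parabolic element is uniquely $h^{-1}T^nh$ with $n\ne0$ and $h\in G_\infty\backslash G$. By (4) and (5),
$$
K_{\rm par}(z)=\sum_{h\in G_\infty\backslash G}p(\operatorname{Im}hz),\qquad p(y)=\sum_{n\ne0}\Big(1+\frac n{2iy}\Big)^{-k}.
$$
Clearly $p(y)\ll_k y^k$. By (7),
$$
1+p(y)=\frac{(4\pi y)^k}{\Gamma(k)}\sum_{m\ge1}m^{k-1}e^{-4\pi my},
$$
which decays exponentially as $y\to\infty$. So the term $h=1$ of $K_{\rm par}$ is bounded, and the Lemma covers the other terms. We may therefore unfold:
$$
\int_{\mathcal F}K_{\rm par}E\,d\mu=\int_0^\infty p(y)E_0(y)\,\frac{dy}{y^2}. \tag{9}
$$

We compute the Mellin transform of $p$ by Müntz's argument [Ti, §2.11]. For $\operatorname{Re}s>1$, termwise integration gives
$$
N(s)=\int_0^\infty(1+p(y))y^{s-2}dy=\frac1{s-1}+\int_0^1p(y)y^{s-2}dy+\int_1^\infty(1+p(y))y^{s-2}dy .
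$$
The last two integrals are holomorphic for $\operatorname{Re}s>0$. For $\operatorname{Re}s<1$ we have $\frac1{s-1}=-\int_1^\infty y^{s-2}dy$. Hence
$$
\int_0^\infty p(y)y^{s-2}dy=N(s)\qquad(0<\operatorname{Re}s<1).
$$
By the formula for $E_0$ in (1), the integral (9) equals
$$
N'(\tfrac12)+(\gamma-\log4\pi)N(\tfrac12)=N(\tfrac12)\Big(\psi(k-\tfrac12)+\frac{\zeta'}{\zeta}(\tfrac12)+\gamma-2\log4\pi\Big).
$$
Finally, $\xi'(\frac12)=0$ and $\psi(\frac14)+\psi(\frac34)=-2\gamma-6\log2$ give
$$
\frac{\zeta'}{\zeta}(\tfrac12)=\tfrac12\log\pi-\tfrac12\psi(\tfrac14)=\tfrac12\log\pi+\tfrac12\psi(\tfrac34)+\gamma+3\log2 .
$$
Therefore $\int_{\mathcal F}K_{\rm par}E\,d\mu=N(\frac12)M_1$.

### Step 4. The elliptic elements give $M_{-4}+M_{-3}$

There are three elliptic conjugacy classes in $G$. They are represented by the nontrivial elements of the stabilizers of $i$ and $\rho$. We write these as $\sigma R_\theta\sigma^{-1}$, where $R_\theta=\begin{pmatrix}\cos\theta&-\sin\theta\\ \sin\theta&\cos\theta\end{pmatrix}$ and $\sigma\in SL_2(\mathbb R)$ sends $i$ to the fixed point $v$. If $m$ denotes the order of the centralizer, the three cases are
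$$
(v,m,\theta)=(i,2,\tfrac\pi2),\quad(\rho,3,\tfrac\pi3),\quad(\rho,3,-\tfrac\pi3).
$$
Let $C=(|z|^2+1)/(2y)=\cosh r$, where $r$ is the hyperbolic distance from $z$ to $i$. By (4), $u_{R_\theta}=\cos\theta+iC\sin\theta$. By (5) and unfolding, the class contributes
$$
\frac1m\int_{\mathbb H}(\cos\theta+iC\sin\theta)^{-k}E(\sigma z)\,d\mu .
$$

The functions $E(\sigma z)$ and $E(v)y^{1/2}$ have the same mean on every hyperbolic circle about $i$. Indeed, both have eigenvalue $-\frac14$ and they agree at $i$. The mean $\phi(r)$ of their difference therefore satisfies $\phi''+\phi'\coth r+\frac14\phi=0$ and $\phi(0)=\phi'(0)=0$. Then $|\phi'|^2+\frac14|\phi|^2$ is nonincreasing, so $\phi=0$.

Thus the class contributes $E(v)I(\theta)/m$, where
$$
I(\theta)=\int_{\mathbb H}(\cos\theta+iC\sin\theta)^{-k}y^{1/2}d\mu=(i\sin\theta)^{-k}\int_{\mathbb H}(C-i\cot\theta)^{-k}y^{1/2}d\mu .
$$
To evaluate this, note that for $n\ge1$,
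$$
\Gamma(n)\int_{\mathbb H}C^{-n}y^{1/2}d\mu=2^n\int_0^\infty\!\!\int_0^\infty\!\!\int_{\mathbb R}t^{n-1}y^{n-\frac32}e^{-t(x^2+y^2+1)}dx\,dy\,dt=2^{n-1}\sqrt\pi\,\Gamma(\tfrac n2-\tfrac14)^2 .
$$
Since $|\cot\theta|<1\le C$, the binomial series
$$
(C-i\cot\theta)^{-k}=\sum_{j\ge0}\frac{\Gamma(k+j)}{\Gamma(k)\,j!}(i\cot\theta)^jC^{-k-j}
$$
is dominated by a constant multiple of $C^{-k}$. Integrating termwise,
$$
I(\theta)=\frac{2^{k-1}\sqrt\pi}{(i\sin\theta)^k\,\Gamma(k)}\sum_{j\ge0}\Gamma(\alpha+\tfrac j2)^2\,\frac{(2i\cot\theta)^j}{j!}.
$$
In $I(\theta)+I(-\theta)$ the terms with odd $j$ cancel. Because $(2l)!=4^l\,l!\,(\frac12)_l$, the terms $j=2l$ of the series sum to $\Gamma(\alpha)^2F(\alpha,\alpha;\frac12;-\cot^2\theta)$, by the definition of $F$. The duplication formula gives $N(\frac12)=2^{k-\frac12}\zeta(\frac12)\Gamma(\alpha)\Gamma(\alpha+\frac12)/\Gamma(k)$. Hence
$$
\zeta(\tfrac12)\big(I(\theta)+I(-\theta)\big)=N(\tfrac12)\,\frac{\sqrt{2\pi}}{(i\sin\theta)^{k}}\,\frac{\Gamma(\alpha)}{\Gamma(\alpha+\frac12)}\,F(\alpha,\alpha;\tfrac12;-\cot^2\theta).
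$$
Take $\theta=\frac\pi2$, where $I(\frac\pi2)=I(-\frac\pi2)$, and then $\theta=\frac\pi3$. With (2) we obtain
$$
\tfrac12E(i)I(\tfrac\pi2)=N(\tfrac12)M_{-4},\qquad \tfrac13E(\rho)\big(I(\tfrac\pi3)+I(-\tfrac\pi3)\big)=N(\tfrac12)M_{-3}. \tag{10}
$$

### Conclusion

By Steps 1–4, the right side of (8) is
$$
N(\tfrac12)(M_1+M_{-4}+M_{-3})+O\big((2/3)^k\big).
$$
Since $|N(\frac12)|=2\sqrt\pi\,|\zeta(\frac12)|\,\Gamma(k-\frac12)/\Gamma(k)\gg k^{-1/2}$, dividing by $N(\frac12)$ proves the theorem. $\blacksquare$

## 4. A remark on the size of $M_{-3}$

Liu also shows how $M_{-3}$ depends on $k\bmod 6$. This is not part of the theorem, but it follows quickly from (10). In polar coordinates about $i$,
$$
I(\theta)=2\pi\int_1^\infty(\cos\theta+iC\sin\theta)^{-k}\omega(C)\,dC .
$$
Here $\omega$, the circular mean of $y^{1/2}$, is the Legendre function
$$
P_{-1/2}(C)=\frac2\pi\int_0^{\pi/2}\Big(1+\frac{C-1}2\sin^2t\Big)^{-1/2}dt .
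$$
So $\omega(1)=1$, and $\omega,\omega',\omega''$ are bounded on $[1,\infty)$. For $\theta=\pm\frac\pi3$, two integrations by parts give
$$
I(\theta)=\frac{2\pi e^{-i(k-1)\theta}}{i(k-1)\sin\theta}+O(k^{-2}).
$$
By (10),
$$
M_{-3}=3^{1/4}\sqrt{2\pi}\,L(\tfrac12,\chi_{-3})\,k^{-1/2}\big(S(k)+O(k^{-1})\big),\qquad S(k)=-\frac{\sin((k-1)\pi/3)}{\sin(\pi/3)}.
$$
Thus $S(k)=1,-1,0$ for $k\equiv0,2,4\pmod 6$ respectively, in agreement with [Li].
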